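\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage[final]{hyperref}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathbf E}
\newcommand{\vep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rea}{{\rm Re}\,}
\newcommand{\ima}{{\rm Im}\,}
\newcommand{\pv}{{\rm p.v.}\!}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title{Spectra of periodic strings with rough densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We describe the Hill discriminants of periodic strings with a positive continuous
density in $W^{s,p}$, $0<s<1$, $2\le p<\infty$, and find the supremum of the H\"older
exponents compatible with a given spectrum. It follows that a closed string is isospectral
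to a string with a positive H\"older density exactly when its eigenfrequencies obey Weyl's
law with a power remainder. We also show that the jumps and point masses of a layered
string cannot be heard.
\end{abstract}

\maketitle

\section{Introduction}

The spectral theory of the string equation $-u''=k^2\rho u$ was built by M.~G.~Krein
in the 1950s. When the mass distribution $\rho$ is periodic, the main spectral object is
one entire function, the Hill discriminant $\Delta$. It determines both the band spectrum on the
line and the eigenfrequencies of the closed string. Krein \cite{Krein} solved the inverse
problem for $\Delta$ in the class of arbitrary mass distributions. Marchenko and
Ostrovskii \cite{MO} parametrized such entire functions by free sequences of
heights $h_n\ge0$. They proved that Hill operators with $L^2$ potentials, that is,
strings with positive densities in $H^2$, correspond to $\{nh_n\}\in\ell^2$.

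Between these two results lies a basic characterization problem: which spectra are possible
if the density is required to be a positive function of prescribed smoothness?
For $\rho\in H^1$ the answer is $\{h_n\}\in\ell^2$, by a theorem of Korotyaev \cite{Kor1}.
See \cite{KK} for a version with gap lengths, \cite{Kor2,DM} for the parallel
theory of singular potentials, and \cite{Kor3} for a recent account.
The theory of Dirac operators in Fourier--Lebesgue spaces (see \cite{KM}) reaches somewhat rougher
coefficients, but the heights still tend to zero there. To our knowledge, the problem has
remained open for H\"older densities and for Sobolev densities with less than one derivative.

The difficulty is not only technical. The results just mentioned rest on
estimates which hold on the whole isospectral set, so that the spectrum determines the class of the
coefficient. For H\"older densities such estimates cannot exist. We will see that one
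isospectral set may contain both H\"older functions and measures with atoms.
Thus one has to find a good point in a set which also contains very bad ones.

In this paper we solve the characterization problem for positive continuous densities in $W^{s,p}$, for all
$0<s<1$ and $2\le p<\infty$, and for the class of all positive H\"older densities; see
Theorems \ref{char} and \ref{weyl}. For an individual class $C^\alpha$ our necessary and
sufficient conditions differ by the square root of a logarithm. The good point is
chosen at random, as in the work of Salem and Zygmund \cite{SZ} on trigonometric series
with random signs. The role of independence is played by a sub-Gaussian inequality on
finite-gap isospectral tori, Lemma \ref{key}. Its constants depend neither on the number of gaps
nor on their size. We measure regularity through the diagonal Green function
at imaginary frequencies, a device used for integrable equations by Killip and Vi\c san \cite{KV}.

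We give two applications. In Section \ref{secweyl} we show that the heights of H\"older strings are
exactly the sequences $h_n=O(n^{1-\eta})$, $\eta>0$, and we obtain a converse to Weyl's law.
In Section \ref{secjump} we prove that a layered string, with or without point masses, has the same spectrum as
a density which is H\"older of every order less than $1/2$. The exponent $1/2$ is sharp.

\textbf{Organization of the paper.} Section \ref{prelim} contains notation and
classical facts. The main theorem is stated and proved in Section \ref{mainth},
and the applications occupy Sections \ref{secweyl} and \ref{secjump}.


\section{Preliminaries}
\label{prelim}

\subsection{Periodic strings}
By a {\it string} we mean a nonzero, locally finite, $1$-periodic positive measure $\m$ on $\R$,
together with the equation
$$
-u''=k^2u\,\m .
$$
Its {\it discriminant} $\Delta(k)$ is half the trace of the monodromy matrix. This is an even
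real entire function of exponential type, and $\Delta(k)=1-Mk^2/2+O(k^4)$, where $M=\m([0,1))$.
The positive zeros of $\Delta-1$ and $\Delta+1$ are the periodic and antiperiodic
eigenfrequencies, with multiplicities, and $\Delta^2-1$ has no nonreal zeros.
Two strings are {\it isospectral} if they have the same discriminant.
If $\m=\rho(y)\,dy$, we say that $\Delta$ {\it corresponds to the density} $\rho$.

Let $\log\rho$ be bounded and let $\kappa>0$. The equation $u''=\kappa^2\rho u$ has positive Floquet
solutions $u_\pm$ which decay at $\pm\infty$. The functions $w_\pm=\mp u_\pm'/u_\pm$ are
positive and periodic, and
\begin{equation}
\label{ric}
\pm w_\pm'=w_\pm^2-\kappa^2\rho .
\end{equation}
Put
$$
v_\kappa=\frac{2\kappa}{w_++w_-},\qquad r_\kappa=\frac{w_--w_+}{w_++w_-},\qquad
Y_\kappa=v_\kappa\sqrt\rho .
$$
Thus $v_\kappa/(2\kappa)$ is the diagonal of the Green function of $-d^2/dy^2+\kappa^2\rho$, and
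$Y_\kappa\equiv1$ if $\rho$ is constant. We have $|r_\kappa|<1$ and, by \eqref{ric},
\begin{equation}
\label{ode}
v_\kappa'=2\kappa r_\kappa,\qquad
r_\kappa'=\frac{\kappa}{v_\kappa}\,\big(Y_\kappa^2-1+r_\kappa^2\big).
\end{equation}
Equation \eqref{ric} also gives $\int_0^1w_\pm^2=\kappa^2M$ and $\int_0^1|w_\pm'|\le2\kappa^2M$.
Hence $\kappa\sqrt M\le\max w_\pm\le\kappa\sqrt M+2\kappa^2M$. Since $|v_\kappa'|\le2\kappa$, we obtain
\begin{equation}
\label{crude}
\frac1{C\kappa}\le v_\kappa\le C\kappa,\qquad |(\log v_\kappa)'|\le C\kappa^2,\qquad \kappa\ge1,
\end{equation}
where $C$ depends only on positive upper and lower bounds for $M$.

We write $\|\cdot\|_p$ for the norm in $L^p(0,1)$ and put
$\omega_p(f,t)=\sup_{|h|\le t}\|f(\cdot+h)-f\|_p$. For $0<s<1$ and $p<\infty$, a periodic function $f\in L^p$ belongs to the
Sobolev--Slobodeckij space $W^{s,p}$ if and only if
$\{2^{ms}\omega_p(f,2^{-m})\}_{m\ge0}\in\ell^p$. As usual, $H^s=W^{s,2}$.

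\subsection{Comb maps}
Denote by $\K$ the class of even real entire functions $\Delta$ of exponential type, other than
polynomials, such that $\Delta(0)=1$ and all zeros of $\Delta^2-1$ are real. By
\cite{MO} (see also \cite[Sections 2 and 4]{EY}), every $\Delta\in\K$ has the form
$\Delta=\cos\Theta$, where $\Theta$ maps $\C_+$ conformally onto a comb
$$
\C_+\setminus\bigcup_{n\ne0}\,[\pi n,\pi n+ih_n],\qquad h_{-n}=h_n\ge0 .
$$
Here $\Theta(-\bar z)=-\overline{\Theta(z)}$, $\Theta(0)=0$, $\Theta(\infty)=\infty$, and $\Theta$ is
analytic at $0$ with $\Theta'(0)>0$. Conversely, every sequence of {\it heights} $h_n\ge0$, $n\ge1$,
comes from a function in $\K$, which is unique up to a dilation of the variable.

The function $\gamma=\ima\Theta$ is continuous up to $\R$. On $\R$ it vanishes where $|\Delta|\le1$, and
$\cosh\gamma=|\Delta|$ on the remaining intervals, the {\it gaps}. On the $n$-th gap
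$\rea\Theta=\pi n$ and $\max\gamma=h_n$. Since $\Delta(z)=\prod_j(1-z^2/z_j^2)$ with $z_j>0$,
the maximum of $|\Delta|$ on the circle $|z|=\kappa$ equals $\Delta(i\kappa)=\cosh\gamma(i\kappa)$.
Therefore the constant $T$ in the Poisson representation
\begin{equation}
\label{pois}
\gamma(k+i\kappa)=T\kappa+\frac\kappa\pi\int_\R\frac{\gamma(l)\,dl}{(l-k)^2+\kappa^2}
\end{equation}
is the exponential type of $\Delta$. If $T>0$, we define $\vep(\kappa)\ge0$ by
\begin{equation}
\label{eps}
\vep(\kappa)^2=\frac{\operatorname{arccosh}\Delta(i\kappa)}{T\kappa}-1
=\frac1{\pi T}\int_\R\frac{\gamma(k)\,dk}{k^2+\kappa^2}.
\end{equation}
The function $\vep(\kappa)$ decreases to $0$, while $\kappa\vep(\kappa)$ is nondecreasing.
Unless $\Delta(z)=\cos Tz$, both are strictly positive.


\section{A characterization theorem}
\label{mainth}

\subsection{Finite-gap spectra}
\label{fg}
Let $\Delta\in\K$ have exactly $g$ open gaps $(a_1,b_1),\dots,(a_g,b_g)$ on the positive
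half-line, $1\le g<\infty$. Then its type $T$ is positive. For $\phi\in\T^g=(\R/2\pi\Z)^g$ put
$$
\mu_j=\frac{a_j^2+b_j^2}2-\frac{b_j^2-a_j^2}2\cos\phi_j,\qquad
S_j=\Big(\mu_j\prod_{i\ne j}(\mu_j-a_i^2)(\mu_j-b_i^2)\Big)^{1/2}.
$$
We use the classical description of the isospectral torus; see \cite{MO,MM} and
\cite[Chapter 1]{GH}.

\begin{theorem}
\label{torus}
There is a continuous family of smooth real $T$-periodic potentials $q_\phi$, $\phi\in\T^g$, with the following properties.
Each equation $-f''+q_\phi f=k^2f$ has the discriminant $\Delta(k)$. We have
$q_\phi(\cdot+x)=q_{\phi(x)}$, where $\phi(x)$ is the solution of the Dubrovin equations
\begin{equation}
\label{dub}
\phi_j'=\frac{2S_j}{\prod_{i\ne j}|\mu_j-\mu_i|},\qquad \phi(0)=\phi .
\end{equation}
The Green function $G$ of $-d^2/dx^2+q_\phi+\kappa^2$ on $\R$ satisfies
\begin{equation}
\label{green}
2\kappa\,G(x,x)=\prod_{j=1}^g\frac{\kappa^2+\mu_j(x)}{\sqrt{(\kappa^2+a_j^2)(\kappa^2+b_j^2)}} .
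\end{equation}
\end{theorem}

The spectrum of $-d^2/dx^2+q_\phi$ begins at $0$, so the equation $\psi''=q_\phi\psi$ has a positive $T$-periodic
solution. Normalize it by $\int_0^T\psi^{-2}dx=1$. The Liouville transform
$$
y=\int_0^x\psi^{-2},\qquad u=f/\psi,\qquad \rho_\phi(y)=\psi(x)^4
$$
produces a smooth positive $1$-periodic density $\rho_\phi$ with the discriminant $\Delta$. We have
$dx=\sqrt{\rho_\phi}\,dy$, and the transform preserves Wronskians. Hence the function $Y_\kappa$ of
this string equals $2\kappa G(x,x)$ and is given by \eqref{green}. In particular, $Y_\kappa\to1$ uniformly as $\kappa\to\infty$.

Equip $\T^g$ with the probability measure whose density is proportional to
$\prod_{i<j}|\mu_i-\mu_j|\prod_jS_j^{-1}$, and let $\E$ be the expectation. The product of this
density and the right-hand side of \eqref{dub} does not depend on $\phi_j$. So the measure is invariant under the flow
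\eqref{dub}, and the joint law of the variables $Y_\kappa$ at a fixed point $x$ does not depend on $x$.
Expectations of functions of $Y_\kappa$ will refer to this law.
The law of $(\mu_1,\dots,\mu_g)$ on $\prod_j(a_j^2,b_j^2)$ is proportional to
\begin{equation}
\label{law}
\prod_{i<j}(\mu_j-\mu_i)\prod_j\frac{d\mu_j}{\sqrt{|R(\mu_j)|}},\qquad
R(\lambda)=\lambda\prod_j(\lambda-a_j^2)(\lambda-b_j^2).
\end{equation}

\subsection{Main theorem}
The smoothness which can be attained in an isospectral set is read off from the growth of $\Delta$ along the
imaginary axis.

\begin{theorem}
\label{char}
Let $\Delta\in\K$ have positive exponential type, and let $\vep$ be defined by \eqref{eps}.

1. Let $0<s<1$ and $2\le p<\infty$. Then $\Delta$ corresponds to a positive continuous density in $W^{s,p}$
if and only if
\begin{equation}
\label{c1}
\int_1^\infty\big(\kappa^s\vep(\kappa)\big)^p\,\frac{d\kappa}\kappa<\infty .
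\end{equation}

2. Let $0<\alpha<1$. If $\Delta$ corresponds to a positive density in $C^\alpha$, then
\begin{equation}
\label{c2}
\vep(\kappa)=O(\kappa^{-\alpha}),\qquad\kappa\to\infty .
\end{equation}
Conversely, if \eqref{c2} holds, then $\Delta$ corresponds to a positive continuous density $\rho$ with
$\omega_\infty(\rho,t)=O\big(t^\alpha\sqrt{\log(1/t)}\big)$ as $t\to0$.

3. If
\begin{equation}
\label{c3}
\int_2^\infty\frac{\vep(\kappa)\,d\kappa}{\kappa\sqrt{\log\kappa}}<\infty,
\end{equation}
then $\Delta$ corresponds to a positive continuous density.
\end{theorem}

\begin{remark}
{\rm The assumption on the type is necessary, by Lemma \ref{nec} below.
For $p=2$, condition \eqref{c1} means that $\int_1^\infty k^{2s-2}\gamma(k)\,dk<\infty$.
By Lemma \ref{nec} and statement 2, every density in $H^s$ with a bounded logarithm is isospectral to a density
which belongs to $C^\alpha$ for all $\alpha<s$. This is half a derivative more than the Sobolev embedding gives.}
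\end{remark}

\begin{remark}
{\rm If $\Delta$ has an open gap and corresponds to some positive H\"older density, then the supremum of the
possible exponents equals $\liminf_{\kappa\to\infty}\log(1/\vep(\kappa))/\log\kappa$.
The logarithm in statement 2 and condition \eqref{c3} are the same as for random Fourier series \cite{SZ}.
We do not obtain an exact description for the endpoint class $C^\alpha$ or for the class of all
continuous densities.}
\end{remark}

\subsection{Preliminary estimates}
We begin with the inequality on which the proof rests.

\begin{lemma}
\label{key}
In the setting of Subsection \ref{fg}, let $\kappa>0$ and $n\in\Z$ satisfy $12|n|\vep(\kappa)^2\le1$. Then
$$
\E\,Y_\kappa^n\le\exp\big(12n^2\vep(\kappa)^2\big).
$$
\end{lemma}

\begin{proof}
Write $\vep=\vep(\kappa)$ and $Z(t)=\E Y_\kappa^t$. We will show that
\begin{equation}
\label{step}
\Big|\frac{Z(t+1)}{Z(t)}-1\Big|\le2(1+2|t|)\vep^2\qquad\text{whenever}\quad(2t+1)\vep^2\le1 .
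\end{equation}
For $n\ne0$ and $|t|\le|n|$ this applies, and the right-hand side is at most $6|n|\vep^2\le1/2$. Hence
$|\log Z(t+1)-\log Z(t)|\le12|n|\vep^2$, and the lemma follows by summation, since $Z(0)=1$.

Fix $t$ and consider the monic polynomial
$$
P(\lambda)=\frac1{Z(t)}\,\E\Big[Y_\kappa^t\prod_{j=1}^g(\lambda-\mu_j)\Big].
$$
As in Heine's formula for multiple orthogonal polynomials (cf. \cite{Kui}), we have
\begin{equation}
\label{orth}
\int_{a_j^2}^{b_j^2}P(\lambda)\frac{(\lambda+\kappa^2)^t}{\sqrt{|R(\lambda)|}}\,d\lambda=0,\qquad j=1,\dots,g.
\end{equation}
Indeed, by \eqref{green} and \eqref{law} this is an integral of the Vandermonde determinant of
$\mu_1,\dots,\mu_g,\lambda$ against a symmetric weight, and it changes sign when $\lambda$ and $\mu_j$ are interchanged.
So $P$ has exactly one zero in each interval $(a_j^2,b_j^2)$.

Let $\Gamma$ be the union of the $2g$ gaps $\pm(a_j,b_j)$, and let
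$$
F(z)=P(z^2)\prod_{j=1}^g\big((z^2-a_j^2)(z^2-b_j^2)\big)^{-1/2}
$$
be the branch analytic outside $\overline\Gamma$ with $F(\infty)=1$. By \eqref{green},
$F(i\kappa)=Z(t+1)/Z(t)$. The function $F$ is a product, over the components $(a,b)$ of $\Gamma$, of factors
$(z-c)/\sqrt{(z-a)(z-b)}$ with $a<c<b$. Such a factor is positive on $\R\setminus[a,b]$, and at
$z=k+i0$, $a<k<b$, it equals $i(c-k)/\sqrt{(k-a)(b-k)}$. Thus $F(k+i0)=i\nu(k)$ on $\Gamma$, where $\nu$ is
real and odd, and changes sign once in each gap, from plus to minus. By the Cauchy formula,
\begin{equation}
\label{cauchy}
F(z)=1+\frac1\pi\int_\Gamma\frac{\nu(l)\,dl}{l-z}.
\end{equation}

Put $\tau(k)=(k^2+\kappa^2)^{-1/2}$. After the substitution $\lambda=k^2$, \eqref{orth} says that
$\nu\tau^{-2t}$ has zero integral over each gap. Define $D=0$ outside $\Gamma$ and
$$
D(k)=\tau(k)^{2t}\int_a^k\nu(l)\,\tau(l)^{-2t}\,dl
$$
in each gap $(a,b)$. Then $D$ is continuous, $D>0$ on $\Gamma$, and
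\begin{equation}
\label{nu}
\nu=D'+2tk\tau^2D .
\end{equation}
Put $I=\frac1\pi\int\tau^2D\,dk$. Substituting \eqref{nu} into \eqref{cauchy} and integrating by parts, we get
$$
|F(i\kappa)-1|=\frac1\pi\,\Big|\int\frac{D\,dl}{(l-i\kappa)^2}+2t\int\frac{l\,\tau^2D\,dl}{l-i\kappa}\Big|
\le(1+2|t|)I .
$$
It remains to prove that $I\le2\vep^2$.

Let $\mathcal S$ be the class of real functions which vanish outside $\Gamma$ and are equal, in each gap $(a,b)$, to
$\sqrt{(k-a)(b-k)}$ times a function smooth on $[a,b]$. Both $D$ and $\gamma$ are in $\mathcal S$. For $\gamma$
the smooth factor is positive, because the ends of open gaps are simple zeros of $\Delta^2-1$. Let
$$
\Lambda f(k)=\frac1\pi\,\pv\int\frac{f'(l)\,dl}{k-l}
$$
be the operator with the Fourier multiplier $|\xi|$. Functions in $\mathcal S$ belong to $H^{1/2}(\R)$ and have
derivatives in $L^{3/2}(\R)$. So for $f,h\in\mathcal S$ we have
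$$
Q(f,h):=\int f\,\Lambda h\,dk=\frac1{2\pi}\iint_{\R^2}\frac{(f(k)-f(l))(h(k)-h(l))}{(k-l)^2}\,dk\,dl .
$$
We will compute $Q(\tau^2D,D)$ exactly and then estimate it from below.

Since $\rea F(k+i0)=0$ on $\Gamma$, formulas \eqref{cauchy} and \eqref{nu} give
$$
\Lambda D(k)=1+\frac t\pi\,\pv\int\frac{2l}{l-k}\,\tau(l)^2D(l)\,dl,\qquad k\in\Gamma .
$$
Multiply by $\tau^2D$ and integrate. The symmetric part of the kernel $2l/(l-k)$ equals $1$, and so
\begin{equation}
\label{energy}
Q(\tau^2D,D)=\pi I+\pi tI^2 .
\end{equation}
Next, put $f=\tau D$. Then
$$
\big((\tau^2D)(k)-(\tau^2D)(l)\big)\big(D(k)-D(l)\big)=(f(k)-f(l))^2-D(k)D(l)(\tau(k)-\tau(l))^2 .
$$
The function $1/\tau$ is $1$-Lipschitz, so $|\tau(k)-\tau(l)|\le\tau(k)\tau(l)|k-l|$. Therefore
\begin{equation}
\label{comm}
Q(\tau^2D,D)\ge Q(f,f)-\frac\pi2I^2 .
\end{equation}

Finally, we use the ground state substitution (cf. \cite{FS}) with the function $\gamma$.
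By \eqref{pois}, $\Theta'(z)=T+\frac1\pi\int\frac{\gamma'(l)dl}{l-z}$. Since $\rea\Theta$ is constant
in each gap, $\Lambda\gamma=T$ on $\Gamma$. Write $f=\gamma u$, with $u=0$ outside $\Gamma$. Then
$\gamma u^2\in\mathcal S$ and
$$
(f(k)-f(l))^2-\big((\gamma u^2)(k)-(\gamma u^2)(l)\big)\big(\gamma(k)-\gamma(l)\big)
=\gamma(k)\gamma(l)(u(k)-u(l))^2\ge0 .
$$
Hence, by the Cauchy--Schwarz inequality and \eqref{eps},
\begin{equation}
\label{hardy}
Q(f,f)\ge Q(\gamma u^2,\gamma)=T\int_\Gamma\frac{\tau^2D^2}\gamma
\ge T\,\frac{\big(\int\tau^2D\big)^2}{\int\tau^2\gamma}=\frac{\pi I^2}{\vep^2}.
\end{equation}
Combining \eqref{energy}--\eqref{hardy}, we obtain $I\,(\vep^{-2}-t-\frac12)\le1$. If $(2t+1)\vep^2\le1$,
this gives $I\le2\vep^2$, and \eqref{step} is proved.
\end{proof}

The next lemma provides finite-gap approximations which do not increase $\vep$.

\begin{lemma}
\label{approx}
Let $\Delta\in\K$ have type $T>0$. There exist $\Delta_N\in\K$ with finitely many open gaps such that
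$\Delta_N\to\Delta$ pointwise in $\C_+$ and the corresponding quantities satisfy
$$
T\le T_N\le\Theta_N'(0)\le\Theta'(0),\qquad \vep_N(\kappa)\le\vep(\kappa),\quad\kappa>0 .
$$
If $\Delta$ has an open gap, then so does $\Delta_N$ for large $N$.
\end{lemma}

\begin{proof}
Keep only the slits with $|n|\le N$. Let $\Theta_N$ map $\C_+$ conformally onto the resulting comb, with
$\Theta_N(i)=\Theta(i)$ and $\Theta_N'(i)>0$. By symmetry, $\Theta_N$ maps the positive imaginary half-axis increasingly onto
itself, so $\Delta_N=\cos\Theta_N\in\K$. By the Carath\'eodory kernel theorem, $\Theta_N\to\Theta$ in $\C_+$.

The function $\chi=\Theta_N^{-1}\circ\Theta$ maps $\C_+$ into itself, and $\chi(i\kappa)=i\kappa c(\kappa)$ with $c>0$.
By the Herglotz representation, $c$ is nonincreasing. We have $c(1)=1$, and the identity
$\gamma(i\kappa)=\gamma_N(i\kappa c(\kappa))$ shows that $T=T_Nc(\infty)$ and $\Theta'(0)=\Theta_N'(0)c(0+)$.
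Since $\gamma_N(i\kappa)/\kappa$ is also nonincreasing, the first chain of inequalities follows.
Put $\kappa'=\kappa T/T_N$. Then $\kappa'\le\kappa c(\kappa)$ and $\kappa'\le\kappa$, whence
$$
1+\vep(\kappa)^2=\frac{\gamma_N(i\kappa c(\kappa))}{T\kappa}\ge\frac{\gamma_N(i\kappa')}{T_N\kappa'}
=1+\vep_N(\kappa')^2\ge1+\vep_N(\kappa)^2 .
$$
\end{proof}

The last two lemmas relate $\vep$ and $Y_\kappa$ to the smoothness of the density.

\begin{lemma}
\label{nec}
If $\log\rho$ is bounded, then the discriminant of $\rho$ belongs to $\K$, its type is $T=\int_0^1\sqrt\rho\,dy$, and
$\vep(\kappa)\le C\omega_2(\rho,1/\kappa)$.
\end{lemma}

\begin{proof}
Let $w=w_+$, so that $\Delta(i\kappa)=\cosh\int_0^1w$. Dividing \eqref{ric} by $w$ and integrating, we get
$\int_0^1w=\int_0^1\kappa^2\rho/w$. Hence
\begin{equation}
\label{sq}
2\int_0^1w\,dy-2\kappa\int_0^1\sqrt\rho\,dy=\int_0^1\frac{(w-\kappa\sqrt\rho)^2}{w}\,dy .
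\end{equation}
Let $\rho\ge c^2$, $c>0$. Then $w\ge c\kappa$: otherwise \eqref{ric} would force the positive periodic function $w$ to
decrease strictly from some point on. Put $\omega=\omega_2(\rho,1/\kappa)$ and
$b(y)=\kappa\int_y^{y+1/\kappa}\sqrt\rho$. Then $\|b-\sqrt\rho\|_2+\kappa^{-1}\|b'\|_2\le C\omega$.
The function $f=w-\kappa b$ satisfies
$$
f'=(w+\kappa b)f+\kappa^2(b^2-\rho)-\kappa b' .
$$
Multiplying by $f$ and integrating over the period, we obtain $2c\kappa\|f\|_2^2\le C\kappa^2\omega\|f\|_2$.
Thus $\|w-\kappa\sqrt\rho\|_2\le C\kappa\omega$, and the right-hand side of \eqref{sq} lies between $0$ and
$C\kappa\omega^2$. Since $\omega\to0$ as $\kappa\to\infty$, all the assertions follow.
\end{proof}

From now on a subscript $(m)$ stands for $\kappa=2^m$, so that $Y_{(m)}=Y_{2^m}$.

\begin{lemma}
\label{reg}
Let $\rho$ be a positive continuous density such that $|\log\rho|\le A$ and $|\log Y_{(m)}|\le A$ for all $m\ge m_0$.
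Let $1\le p\le\infty$, $0<\beta<1$ and $e_m=\|\log Y_{(m)}\|_p$. Then
$$
\omega_p(\rho,2^{-m})\le C\Big(2^{-\beta m}+\sum_{l=m_0}^m2^{-\beta(m-l)}e_l\Big),\qquad m\ge m_0,
$$
where $C$ depends only on $A$, $\beta$ and $m_0$.
\end{lemma}

\begin{proof}
The functions $v_{(m)}=Y_{(m)}\rho^{-1/2}$ are bounded above and away from zero, and
$\|v_{(m)}-\rho^{-1/2}\|_p\le Ce_m$. Put $\sigma_m=\|r_{(m)}\|_p\le1$, $\kappa=2^m$ and $f=v_{(m+1)}-v_{(m)}$.
Then $\|f\|_p\le C(e_m+e_{m+1})$. By \eqref{ode} and the inequality $r_\kappa^2\le|r_\kappa|$,
$$
f'=2\kappa\,(2r_{(m+1)}-r_{(m)}),\qquad
\|f''\|_p\le C\kappa^2(e_m+e_{m+1}+\sigma_m+\sigma_{m+1}).
$$
Taylor's formula gives $\|f'\|_p\le2h^{-1}\|f\|_p+h\|f''\|_p$ for every $h>0$. Taking $h=\eta/\kappa$, $0<\eta<1$, we get
$$
2\sigma_{m+1}\le\sigma_m+C\eta(\sigma_m+\sigma_{m+1})+C\eta^{-1}(e_m+e_{m+1}).
$$
For a small $\eta$, depending on $A$ and $\beta$, this yields $\sigma_{m+1}\le2^{-\beta}\sigma_m+C(e_m+e_{m+1})$.
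By iteration, $\sigma_m$ satisfies the bound claimed for $\omega_p(\rho,2^{-m})$. It remains to note that
$$
\omega_p(\rho^{-1/2},2^{-m})\le2\|\rho^{-1/2}-v_{(m)}\|_p+2^{-m}\|v_{(m)}'\|_p\le Ce_m+2\sigma_m
$$
and that $\omega_p(\rho,t)\le C\omega_p(\rho^{-1/2},t)$.
\end{proof}

\subsection{Proof of Theorem \ref{char}}
We may assume that $\Delta$ has an open gap, since $\cos Tz$ corresponds to $\rho\equiv T^2$.
Put $\vep_{(m)}=\vep(2^m)$, so that $\vep_{(m)}\ge c2^{-m}$ with $c>0$. By monotonicity, conditions \eqref{c1}, \eqref{c2} and \eqref{c3} are
equivalent, respectively, to
$$
\{2^{ms}\vep_{(m)}\}\in\ell^p,\qquad\{2^{m\alpha}\vep_{(m)}\}\in\ell^\infty,\qquad
\sum_{m\ge1}\frac{\vep_{(m)}}{\sqrt m}<\infty .
$$
Each of the first two conditions implies the third.

\medskip\noindent
{\bf Necessity of \eqref{c1} and \eqref{c2}.}
This follows from Lemma \ref{nec}, because $\omega_2\le\omega_p$ for $2\le p\le\infty$.

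\medskip\noindent
{\bf Sufficiency of \eqref{c3}.}
By monotonicity, $\sqrt m\,\vep_{(m)}\le2\sum_{m/2<l\le m}\vep_{(l)}/\sqrt l$. Hence
$$
\delta_m:=\sum_{j\ge0}\sqrt{2^jm}\;\vep_{(2^jm)}\to0,\qquad m\to\infty .
$$
Put $n_m=\lceil\sqrt m/\vep_{(m)}\rceil$ and choose $m_0\ge1$ so that $\vep_{(m)}\le1/12$ and
$24(n_m+1)\vep_{(m)}^2\le1$ for $m\ge m_0$.

Take $\Delta_N$ from Lemma \ref{approx}, with $N$ large, and consider the random density $\rho_\phi$
of Subsection \ref{fg} with the discriminant $\Delta_N$. Its mass $\Theta_N'(0)^2$ lies between $T^2$ and $\Theta'(0)^2$, so \eqref{crude}
holds uniformly. All constants below are independent of $N$, $\phi$ and $m\ge m_0$. Put
$$
X_m=\log Y_{(2m)}-\log Y_{(m)}=\log v_{(2m)}-\log v_{(m)} .
$$
The first expression will give the moments of $X_m$, and the second its Lipschitz constant.

We have $dy=v_{(m)}Y_{(m)}^{-1}\,dx\le C2^mY_{(m)}^{-1}\,dx$. Let $n=n_m$. By the Cauchy--Schwarz inequality and
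Lemmas \ref{key} and \ref{approx},
$$
\E\int_0^1e^{\pm nX_m}dy\le C2^mT_N\,\E\big[Y_{(2m)}^{\pm n}\,Y_{(m)}^{\mp n-1}\big]
\le C2^m\exp\big(48(n+1)^2\vep_{(m)}^2\big).
$$
Since $(n_m+1)\vep_{(m)}\le2\sqrt m$, we conclude that $\E\int_0^1e^{n_m|X_m|}dy\le e^{C_1m}$ for some $C_1$.
By Markov's inequality, with probability at least $2/3$,
\begin{equation}
\label{good}
\sum_{m\ge m_0}e^{-(C_1+1)m}\int_0^1e^{n_m|X_m|}dy\le3 .
\end{equation}
Fix any $\phi$ with this property and put $\rho_N=\rho_\phi$.

By \eqref{crude}, $|X_m'|\le C2^{4m}$. Hence $n_m|X_m|\ge n_m\|X_m\|_\infty-1$ on an interval of length
$(C2^{4m}n_m)^{-1}$. This length is at least $e^{-Cm}$, because $\vep_{(m)}\ge c2^{-m}$. Now \eqref{good} gives
$n_m\|X_m\|_\infty\le Cm$, and so $\|X_m\|_\infty\le C\sqrt m\,\vep_{(m)}$. For fixed $N$ we have
$Y_\kappa\to1$ as $\kappa\to\infty$. Therefore $\log Y_{(m)}=-\sum_{j\ge0}X_{2^jm}$ and
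\begin{equation}
\label{sup}
\|\log Y_{(m)}\|_\infty\le C\delta_m,\qquad m\ge m_0 .
\end{equation}

Recall that $\frac12\log\rho_N=\log Y_{(m)}-\log v_{(m)}$. For each $m$ the last term is bounded and Lipschitz
uniformly in $N$, by \eqref{crude}. Since $\delta_m\to0$, the family $\{\log\rho_N\}$ is uniformly bounded and equicontinuous.
Thus a subsequence of $\rho_N$ converges uniformly to a positive continuous density $\rho$. The monodromy matrices
converge as well, so the discriminant of $\rho$ equals $\lim\Delta_N=\Delta$ in $\C_+$, and hence everywhere.
This proves statement 3.

\medskip\noindent
{\bf Sufficiency of \eqref{c2}.}
In this case $\delta_m\le C\sqrt m\,2^{-\alpha m}$. By \eqref{sup}, Lemma \ref{reg} applies to $\rho_N$ with $A$ independent
of $N$. Taking $p=\infty$ and $\alpha<\beta<1$, we get $\omega_\infty(\rho_N,2^{-m})\le C\sqrt m\,2^{-\alpha m}$.
This bound passes to the limit $\rho$.

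\medskip\noindent
{\bf Sufficiency of \eqref{c1}.}
Let $m\ge m_0$ and $n=\lfloor1/\vep_{(m)}\rfloor$. Lemma \ref{key} gives $\E\exp(n|\log Y_{(m)}|)\le2e^{12}$, whence
$\E|\log Y_{(m)}|^p\le C\vep_{(m)}^p$. By \eqref{c1}, the random variable
$$
\sum_{m\ge m_0}2^{msp}\int_0^{T_N}|\log Y_{(m)}|^p\,dx
$$
has expectation bounded by a constant $C_2$. With probability at least $2/3$ it does not exceed $3C_2$.
So we can choose $\phi$ for which this bound and \eqref{good} hold together. Then $\log\rho_N$ is uniformly bounded, and $dy\le C\,dx$.
Hence the sequence $\{2^{ms}\|\log Y_{(m)}\|_p\}_{m\ge m_0}$ is bounded in $\ell^p$ uniformly in $N$.
By Lemma \ref{reg} with $s<\beta<1$ and Young's inequality for convolutions, the same is true of
$\{2^{ms}\omega_p(\rho_N,2^{-m})\}_{m\ge m_0}$. By Fatou's lemma, the limit $\rho$ belongs to $W^{s,p}$.
\qed


\section{Weyl's law}
\label{secweyl}

For the class of all H\"older densities the criterion can be stated in terms of the free parameters $h_n$, and also
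in terms of the eigenfrequencies of the closed string. Denote by $\mathcal N(k)$ the number of zeros of $\Delta-1$ in $(0,k]$,
counted with multiplicities.

\begin{theorem}
\label{weyl}
For $\Delta\in\K$ the following statements are equivalent:
\begin{itemize}
\item[(a)] $\Delta$ corresponds to a positive H\"older continuous density;
\item[(b)] $h_n=O(n^{1-\eta})$ for some $\eta>0$;
\item[(c)] $\mathcal N(k)=ck+O(k^{1-\eta})$ as $k\to\infty$, for some $c>0$ and $\eta>0$.
\end{itemize}
\end{theorem}

\begin{proof}
We may always take $\eta<1$. By Theorem \ref{char} and Lemma \ref{nec}, (a) is equivalent to the condition
\begin{equation}
\label{d}
T>0\quad\text{and}\quad\gamma(i\kappa)=T\kappa+O(\kappa^{1-\eta})\quad\text{for some }\eta>0 .
\end{equation}

\medskip\noindent
{\bf (a) implies (c).} Let $\rho\in C^\alpha$ and divide the period into $J$ equal intervals. Compare $\rho$ with its
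maximum and minimum on each of them. Dirichlet--Neumann bracketing gives
$\mathcal N(k)=\frac k\pi\int_0^1\sqrt\rho+O(kJ^{-\alpha}+J)$. Take $J=\lceil k^{1/(1+\alpha)}\rceil$.

\medskip\noindent
{\bf (c) implies (a).} By the Hadamard factorization of $\Delta-1$,
$$
\log(\Delta(i\kappa)-1)=\int_0^\infty\frac{2\kappa^2\mathcal N(k)\,dk}{k(k^2+\kappa^2)}+O(\log\kappa)
=\pi c\kappa+O(\kappa^{1-\eta}).
$$
This gives \eqref{d} with $T=\pi c$.

\medskip\noindent
{\bf (a) implies (b).} We may assume that $\vep>0$. The product formula for $\Delta$ shows that
$|\Delta(k)|\le|\Delta(k+i\kappa)|\le\cosh\gamma(k+i\kappa)$ for real $k$. So $\gamma(k)\le\gamma(k+i\kappa)$.
If $0<\kappa\le k$, then $l^2+k^2\le3k^2\kappa^{-2}((l-k)^2+\kappa^2)$, and \eqref{pois} gives
$$
\gamma(k)\le T\kappa+3Tk^2\kappa^{-1}\vep(k)^2 .
$$
For large $k$ take $\kappa=k\vep(k)$. By \eqref{d}, we get $\gamma(k)\le4Tk\vep(k)=O(k^{1-\eta/2})$.
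In the $n$-th gap $\mathcal N(k)\le n$, and so $k=O(n)$ by (c). Thus $h_n=O(n^{1-\eta/2})$.

\medskip\noindent
{\bf (b) implies (a).} Put $f(\kappa)=\gamma(i\kappa)\le\Theta'(0)\kappa$. If $k$ lies in the $n$-th gap, then
$\Delta$ has $n$ zeros in $(0,k)$, whence $2^n\le\Delta(ik)\le e^{f(k)}$. Therefore
\begin{equation}
\label{boot}
\gamma(k)\le Cf(k)^{1-\eta}\le C'k^{1-\eta},\qquad k>0 .
\end{equation}
By \eqref{pois}, $f(\kappa)=T\kappa+\mathcal P\gamma(\kappa)$, where
$\mathcal Pu(\kappa)=\frac{2\kappa}\pi\int_0^\infty\frac{u(k)dk}{k^2+\kappa^2}$. The positive operator $\mathcal P$
preserves constants and multiplies $k^{1-\eta}$ by the constant $B=1/\sin(\pi\eta/2)\ge1$. Hence
$0\le f(\kappa)-T\kappa\le C'B\kappa^{1-\eta}$.

It remains to exclude the case $T=0$. By \eqref{boot}, $\gamma\le f/(2B)+C''$, so in this case
$f\le\mathcal Pf/(2B)+C''$. Iterating, we get $f(\kappa)\le2^{-j}C'B\kappa^{1-\eta}+2C''$ for every $j$.
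Then $f$ is bounded and $\Delta$ is constant, a contradiction.
\end{proof}


\section{Jumps and point masses}
\label{secjump}

Call a string {\it layered} if its period consists of finitely many intervals of lengths $\ell_j>0$ with
constant densities $s_j^2$, $s_j>0$, and a point mass $m_j\ge0$ is placed between the $j$-th interval and the next one
(the indices are cyclic). This class includes periodic stacks of homogeneous materials and the homogeneous string loaded with beads.

\begin{theorem}
\label{jump}
Every layered string is isospectral to a string with a positive density which belongs to $C^\alpha$ for all $\alpha<1/2$.
If the layered string has a jump or a point mass, then it is not isospectral to any positive density in $C^\alpha$ with $\alpha>1/2$.
\end{theorem}

\begin{proof}
At $k=i\kappa$ the transfer matrices of the $j$-th interval and of the $j$-th mass, acting on the vector $(u,u'/\kappa)$, are
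$$
\frac{e^{\kappa s_j\ell_j}}2\begin{pmatrix}1\\ s_j\end{pmatrix}\begin{pmatrix}1&s_j^{-1}\end{pmatrix}
+O(e^{-\kappa s_j\ell_j})\qquad\text{and}\qquad
\begin{pmatrix}1&0\\ \kappa m_j&1\end{pmatrix}.
$$
Taking the trace of their product, we find that $T=\sum_js_j\ell_j$ and
$$
T\kappa\,\vep(\kappa)^2=\gamma(i\kappa)-T\kappa
=\sum_j\log\frac{s_j+s_{j+1}+\kappa m_j}{2\sqrt{s_js_{j+1}}}+o(1),\qquad\kappa\to\infty .
$$
Hence $\vep(2^m)\le C\sqrt m\,2^{-m/2}$. So \eqref{c3} holds, and $\delta_m\le Cm2^{-m/2}$ in \eqref{sup}.
By Lemma \ref{reg} with $p=\infty$ and $\beta>1/2$, the density constructed in the proof of Theorem \ref{char}
satisfies $\omega_\infty(\rho,t)=O(\sqrt t\,\log(1/t))$.

All terms of the last sum are nonnegative. If there is a jump or a point mass, then one of them is bounded below by a positive constant
for $\kappa\ge1$. In this case $\vep(\kappa)\ge c\kappa^{-1/2}$ for large $\kappa$, and \eqref{c2} fails for every $\alpha>1/2$.
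\end{proof}

\begin{remark}
{\rm For example, the string of unit density with a mass $m>0$ at each integer has the discriminant
$$
\Delta(k)=\cos k-\frac{mk}2\sin k .
$$
Its bands shrink to points as $k\to\infty$, and $h_n\to\infty$. Nevertheless, the same function is the discriminant of a
positive density which is H\"older continuous of every order less than $1/2$.}
\end{remark}


\begin{thebibliography}{99}

\bibitem{DM} P. Djakov, B. Mityagin, {\it Spectral gaps of Schr\"odinger operators with periodic singular potentials,}
Dyn. Partial Differ. Equ. 6 (2009), 95--165.

\bibitem{EY} A. Eremenko, P. Yuditskii, {\it Comb functions,} Contemp. Math. 578 (2012), 99--118.

\bibitem{FS} R. L. Frank, R. Seiringer, {\it Non-linear ground state representations and sharp Hardy inequalities,}
J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{GH} F. Gesztesy, H. Holden, {\it Soliton Equations and Their Algebro-Geometric Solutions,} Vol. I,
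Cambridge Univ. Press, Cambridge, 2003.

\bibitem{KM} T. Kappeler, J.-C. Molnar, {\it On the well-posedness of the defocusing mKdV equation below $L^2$,}
SIAM J. Math. Anal. 49 (2017), 2191--2219.

\bibitem{KV} R. Killip, M. Vi\c san, {\it KdV is well-posed in $H^{-1}$,} Ann. of Math. 190 (2019), 249--305.

\bibitem{KK} M. Klein, E. Korotyaev, {\it Parametrization of periodic weighted operators in terms of gap lengths,}
Inverse Problems 16 (2000), 1839--1860.

\bibitem{Kor1} E. Korotyaev, {\it Inverse problem for periodic ``weighted'' operators,}
J. Funct. Anal. 170 (2000), 188--218.

\bibitem{Kor2} E. Korotyaev, {\it Characterization of the spectrum of Schr\"odinger operators with periodic distributions,}
Int. Math. Res. Not. (2003), no. 37, 2019--2031.

\bibitem{Kor3} E. Korotyaev, {\it Isomorphic inverse impedance problems,} arXiv:2612.20530.

\bibitem{Krein} M. G. Krein, {\it On inverse problems of the theory of filters and $\lambda$-zones of stability,}
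Dokl. Akad. Nauk SSSR 93 (1953), 767--770 (Russian).

\bibitem{Kui} A. B. J. Kuijlaars, {\it Multiple orthogonal polynomial ensembles,} Contemp. Math. 507 (2010), 155--176.

\bibitem{MO} V. A. Marchenko, I. V. Ostrovskii, {\it A characterization of the spectrum of Hill's operator,}
Mat. Sb. 97 (1975), 540--606; English transl. in Math. USSR-Sb. 26 (1975), 493--554.

\bibitem{MM} H. P. McKean, P. van Moerbeke, {\it The spectrum of Hill's equation,} Invent. Math. 30 (1975), 217--274.

\bibitem{SZ} R. Salem, A. Zygmund, {\it Some properties of trigonometric series whose terms have random signs,}
Acta Math. 91 (1954), 245--301.

\end{thebibliography}
\end{document}
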